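\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\Dom}{{\mathcal D}}
\newcommand{\Bad}{{\mathcal B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\SQI}{S^{-\frac12}}
\newcommand{\de}{\partial_{\eps}}
\newcommand{\db}{\bar\partial_{\eps}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

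\title{Optimal localization of tight Gabor windows\\ near the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda$ be a time-frequency lattice of density $1+\eps$ and shape $\tau$.
We show that the least time-frequency spread of a window generating a tight
Gabor frame on $\Lambda$, in units of the Heisenberg bound, is
\[
\tfrac12\log\frac1\eps-\tfrac12\log\big(4\pi\,\Im\tau\,|\eta(\tau)|^4\big)+c_0+o(1),
\qquad \eps\to0,
\]
where $\eta$ is Dedekind's function and $c_0=0.9953\ldots$ is given by an explicit
series. The canonical tight window of the Gaussian attains this value, including
the constant term, and it is asymptotically the only tight window that does so.
The hexagonal lattice is asymptotically optimal. As a consequence we obtain a
Balian-Low inequality for all lattice Gabor frames for $L^2(\R)$ in which both the
logarithmic term and the constant term are sharp. The proof represents tight
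windows by isometries, and uses Mirsky's inequality to show that the unilateral
shift solves the limiting variational problem.
\end{abstract}

\section{Introduction}\label{s:intro}

Given a window $g\in L^2(\R)$ and a lattice $\Lambda\subset\R^2$, we write
$(g,\Lambda)$ for the family
\[
g_\lambda(t)=e^{2\pi i\omega t}g(t-x),\qquad \lambda=(x,\omega)\in\Lambda .
\]
It is a {\em Gabor frame} with bounds $0<A\le B<\infty$ when the operator
$Sf=\sum_\lambda\ip{f}{g_\lambda}g_\lambda$ satisfies $AI\le S\le BI$, and it is
{\em normalized tight} when $S=I$. Let $\delta$ be the density of $\Lambda$.
For a frame one has $\delta\ge1$ and $A\le\delta\|g\|^2\le B$, see~\cite{Gro01}.
Every frame gives rise to a normalized tight frame, generated by the
{\em canonical tight window} $\SQI g$.

Janssen and Strohmer~\cite{JS02} proved that no normalized tight window is closer
to $g$ in $L^2(\R)$ than $\SQI g$. Their motivation was a design principle: start
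from a well localized $g$, and hope that $\SQI g$ is well localized too. The usual
choice is the Gaussian $\varphi(t)=2^{1/4}e^{-\pi t^2}$, which generates a frame
exactly when $\delta>1$ \cite{Lyu92,SW92}. We call
\[
h^0=\SQI\varphi
\]
the {\em canonical tight Gaussian}. For the square lattice of density two it is
the IOTA pulse of multicarrier communications~\cite{FAB95,JB00}, and for general
lattices it is the OFDM pulse of Strohmer and Beaver~\cite{SB03}.

Distance in $L^2$ does not control localization, so the design question itself
remains. How well can a tight window be localized, and is $h^0$ the right choice?
The question is most pressing when $\eps=\delta-1$ is small. Indeed, $(h,\Lambda)$
is tight exactly when $(h,\delta\Lambda)$ is an orthogonal system, and the
spectral efficiency of this system is $1/\delta$.

We measure localization by
\begin{equation}\label{spread}
E(g)=2\pi\int t^2|g(t)|^2dt+2\pi\int\nu^2|\hat g(\nu)|^2d\nu,\qquad
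\sigma(g)=\frac{E(g)}{\|g\|^2}.
\end{equation}
Thus $\sigma(g)\ge1=\sigma(\varphi)$. The quantity to be determined is
\[
\smin(\Lambda)=\inf\{\sigma(h):(h,\Lambda)\text{ is a normalized tight frame}\}.
\]
Time-frequency shifts preserve tightness, so nothing is lost by taking the moments
in~\eqref{spread} about the origin.

For $\delta=1$ the Balian-Low theorem says that $\smin(\Lambda)=\infty$,
see~\cite{Dau90}. This case suggests what to expect. When $\Lambda=\Z^2$, the Zak
transform of a normalized tight window has modulus one, and its phase winds once
around the unit square. It must therefore have a singularity, a {\em vortex}.
Outside a disc of radius $r$ a vortex has Dirichlet integral about $2\pi\log(1/r)$.
We shall see that an excess density $\eps$ gives the vortex a core of radius about
$\sqrt\eps$. Inside the core, however, the problem is one for operators and not for
functions. It has to be solved exactly in order to decide whether $h^0$ is optimal
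beyond the leading order.

The next two subsections set up the operator representation on which the proofs
rest. Section~\ref{s:main} states the results, relates them to earlier work, and
reduces general frames to tight ones. The problem in the core is solved in
Section~\ref{s:shift}. Section~\ref{s:lower} contains the lower bound for
$\smin$. In Section~\ref{s:gauss} we compute $\sigma(h^0)$ and finish the proof.

\subsection{Coherent states and Toeplitz operators}\label{ss:coh}

We recall some standard facts, see~\cite{Fol89}. Let $Qf(t)=tf(t)$ and
$Pf=f'/(2\pi i)$, and let $a$ be a complex linear combination of $Q$ and $P$ with
$aa^*-a^*a=I$. The closed operators $a$ and $a^*$ have the domain
$\Dom=\{f:E(f)<\infty\}$, and the Schwartz space $\Sch$ is a core for both. There is
an orthonormal basis $(e_n)_{n\ge0}$ of Schwartz functions with $ae_0=0$ and
$a^*e_n=\sqrt{n+1}\,e_{n+1}$. The unitary operators $W(z)=\exp(za^*-\bar za)$,
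$z\in\C$, satisfy
\[
W(z)^*aW(z)=a+z,\qquad W(z)W(w)=e^{i\Im(z\bar w)}W(z+w).
\]
The coherent states
\[
\psi_z=W(z)e_0=e^{-|z|^2/2}\sum_{n\ge0}\frac{z^n}{\sqrt{n!}}\,e_n
\]
span the eigenspaces of $a$. We write $dz$ for area measure. For every unit vector
$e$ we have $\frac1\pi\int|\ip{f}{W(z)e}|^2dz=\|f\|^2$.

For a bounded operator $X$, integration in polar coordinates gives
\begin{equation}\label{poisson}
\frac1\pi\int_{|z|<M}\|X\psi_z\|^2dz
=\sum_{l\ge1}e^{-M^2}\frac{M^{2l}}{l!}\sum_{n<l}\|Xe_n\|^2 .
\end{equation}
The weights are those of the Poisson distribution with mean $M^2$. Hence they
average a sequence $\frac12\log l+c+o(1)$ to $\log M+c+o(1)$ as $M\to\infty$.

The Toeplitz operator with symbol $p$ is
$\Op(p)f=\frac1\pi\int p(z)\ip{f}{\psi_z}\psi_z\,dz$. When $p$ and $\nabla p$ grow
at most polynomially, the following relations hold on $\Sch$:
\begin{gather}
W(z)^*\Op(p)W(z)=\Op(p(z+\cdot)),\qquad [a,\Op(p)]=\Op(\bar\partial p),\label{toep1}\\
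\|\Op(p)f\|^2\le\ip{\Op(|p|^2)f}{f}.\label{toep2}
\end{gather}
We also need the index theorem of Berger and Coburn~\cite{BC87} in the following
form. The Bargmann transform carries $\Op(p)$ to their operator with symbol
$p(\bar z)$, which accounts for the sign.

\begin{proposition}\label{pr:index}
Let $p\in C^1(\C)$, and suppose that $|p(z)|\to1$ and $\nabla p(z)\to0$ as
$z\to\infty$. Then $\Op(p)$ is a Fredholm operator, and its index is the winding
number of $p$ on large circles.
\end{proposition}

\subsection{Representation of tight windows by isometries}\label{ss:rep}

Let $\Lambda$ have density $\delta=1+\eps>1$. We identify $(x,\omega)$ with
$x+i\omega$. Then $\Lambda$ is a complex multiple of $\Z+\tau\Z$, where we choose
$|\tau|\ge1$, $|\Re\tau|\le\frac12$ and $y=\Im\tau>0$. Put
\[
\kappa=\sqrt\delta,\qquad \beta=\eps^{-1/2},\qquad \alpha=\kappa\beta,\qquad
L=\sqrt\pi\,\alpha\Lambda,\qquad \T=\C/L .
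\]
Note that $\alpha^2-\beta^2=1$. The torus $\T$ has area $\pi/\eps$, and its
shortest closed geodesics have length $\ell_0=(\pi/(\eps y))^{1/2}$.

For $a=\sqrt\pi(Q+iP)$ we have
\begin{equation}\label{Ea}
E(g)=\|ag\|^2+\|a^*g\|^2=\|g\|^2+2\|ag\|^2,
\end{equation}
and the shift by $(x,\omega)$ is $W(\sqrt\pi(x+i\omega))$ up to a phase. We now
conjugate by a metaplectic operator that takes $\Lambda$ to the square lattice
$\kappa^{-1}\Z^2$. This turns $a$ into another operator of the kind considered in
Subsection~\ref{ss:coh}. In this subsection and in Sections~\ref{s:lower}
and~\ref{s:gauss} we may therefore assume the following. The frames are taken over
$\kappa^{-1}\Z^2$, the functional $E$ is given by~\eqref{Ea}, and the Gaussian is
$e_0$. The shifts by points of $\beta\Z^2$ are, up to phases, the operators
$W(\zeta)$, $\zeta\in L$.

For $h\in L^2(\R)$ and $f\in\Sch$ define
\begin{equation}\label{defV}
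(V_hf)(x)=\kappa\sum_{n\in\Z}\overline{h(x/\beta+\kappa n)}\,f(\kappa x+n/\beta).
\end{equation}
The formal adjoint is
$(V_h^*f)(x)=\sum_nh((x+\beta n)/\alpha)f((\beta x-n)/\alpha)$. For an operator $V$
of this kind we write
\[
V^z=W(\kappa z)^*\,V\,W(z).
\]

\begin{lemma}\label{le:rep}
The operators $V_h$ and $V_h^*$ map $\Sch$ into $L^2(\R)$, and the following holds.
\begin{enumerate}
\item[(i)] If $(g,\kappa^{-1}\Z^2)$ is a frame, then $V_g$ is bounded and bounded
below, and $V_{\SQI g}=V_g(V_g^*V_g)^{-\frac12}$. If $h$ is a normalized tight
window, then $V_h$ is an isometry.
\item[(ii)] If $h\in\Dom$, then $V_h$ and $V_h^*$ map $\Sch$ into $\Dom$, and on $\Sch$
\[
V_{a^*h}=-\beta(aV_h-\kappa V_ha),\qquad V_{ah}=-\beta(a^*V_h-\kappa V_ha^*).
\]
\item[(iii)] For $\zeta\in L$ we have $V_h^\zeta=c_\zeta V_h$, where $|c_\zeta|=1$
and $c_\zeta$ does not depend on $h$.
\item[(iv)] $\displaystyle\frac\eps\pi\int_\T\|V_h\psi_z\|^2dz=\delta\|h\|^2$ \ and \
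$\displaystyle\frac\eps\pi\int_\T\|V_h^*\psi_{\kappa z}\|^2dz=\|h\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_h(t)=(h(t-n/\kappa-l\kappa))_{l,n\in\Z}$ be the Ron-Shen matrix of $h$.
From $\kappa^2-\beta^{-2}=1$ we get
\[
(V_hf)(x+n/\alpha)=\kappa\sum_l\overline{M_h(x/\beta)_{ln}}\,f(\kappa x-l/\beta).
\]
The maps $f\mapsto(\kappa^{1/2}f(\kappa x-l/\beta))_l$ and
$f\mapsto(f(x+n/\alpha))_n$ are unitary from $L^2(\R)$ onto
$L^2([0,1/\alpha),\ell^2)$. They turn $V_h$ into multiplication by
$\kappa^{1/2}M_h(x/\beta)^*$. Each row and each column of this matrix has norm at
most $C_\delta\|h\|$ in $L^2([0,1/\alpha),\ell^2)$. Hence for $f\in\Sch$ the
functions $V_hf$ and $V_h^*f$ lie in $L^2$ and depend continuously on $h\in L^2$.

The matrices $S(t)=\kappa M_g(t)M_g(t)^*$ satisfy $AI\le S(t)\le BI$ and
$M_{\SQI g}(t)=S(t)^{-\frac12}M_g(t)$ for a.e.~$t$, see~\cite[Subsection~1.1]{JS02}.
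This gives (i).

For $h\in\Sch$ one reads off from~\eqref{defV} that
$V_{Qh}=\beta(\kappa V_hQ-QV_h)$ and $V_{Ph}=\beta(\kappa V_hP-PV_h)$. Since $V_h$
is conjugate linear in $h$, the formulas in (ii) follow. They and their adjoints
extend to $h\in\Dom$ by continuity, because $a$ and $a^*$ are closed.

By~\eqref{defV}, translating or modulating $f$ by $\beta$ translates or modulates
$V_hf$ by $\alpha$. This is (iii).

For (iv), take the mean of $\|V_hf_{(s,\omega)}\|^2$ over $\omega\in[0,\beta]$. By
Parseval's formula and the substitution $t=x/\beta+\kappa n$ it equals
\[
\delta\beta\sum_n\int|h(t)|^2|f(\alpha t-\beta n-s)|^2dt .
\]
The mean of this over $s\in[0,\beta]$ is $\delta\|h\|^2\|f\|^2$. Likewise the mean
of $\|V_h^*f_{(s,\omega)}\|^2$ over $\omega\in[0,\alpha]$ is
$\alpha\sum_n\int|h(t)|^2|f(\beta t-\alpha n-s)|^2dt$, whose mean over
$s\in[0,\alpha]$ is $\|h\|^2\|f\|^2$. Now take $f=e_0$.
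\end{proof}

Finally, let $u$ be the Green function of $\T$, normalized by
\[
\Delta u=2\pi\delta_0-2\eps,\qquad u(z)=\log|z|+o(1)\quad(z\to0),
\]
where $\delta_0$ is the point mass at $0$. We claim that its mean over $\T$ is
\begin{equation}\label{defF}
F(\Lambda)=\tfrac12\log\frac1\eps-\tfrac12\log\big(4\pi y|\eta(\tau)|^4\big),
\qquad \eta(\tau)=e^{\pi i\tau/12}\prod_{n\ge1}(1-e^{2\pi in\tau}).
\end{equation}
Write $L=\omega_0(\Z+\tau\Z)$ and $w=z/\omega_0$, so that $|\omega_0|=\ell_0$. Up to
a constant, $u$ is $\log|\vartheta_1(w|\tau)/\eta(\tau)|-\pi(\Im w)^2/y$. By the
product formula for $\vartheta_1$, the mean of this function on the line
$\Im w=v\in(0,y)$ is $-\pi y/6+\pi v-\pi v^2/y$. So its mean over $\T$ is zero.
Since $\vartheta_1'(0|\tau)=2\pi\eta(\tau)^3$, it equals
$\log|z|-F(\Lambda)+o(1)$ at the origin, and the claim follows.

Let $d(z)=\dist(z,L)$ and $\Omega_M=\{z\in\T:d(z)\ge M\}$. We have
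$u(z)=\log\beta+u^1(z/\beta)$, where $u^1$ belongs to the lattice $L/\beta$ of
covolume $\pi$. When $y$ is bounded these lattices lie in a compact family. In that
case the smooth function $q=e^{2u}$ satisfies, uniformly in $\eps$,
\begin{equation}\label{qest}
C^{-1}d^2\le q\le Cd^2,\qquad|\nabla q|\le Cd,\qquad|\nabla^2q|\le C,\qquad
|\nabla u|\le C/d .
\end{equation}
Moreover $u-\log|z|\to0$ in $C^1$ on compact sets as $\eps\to0$. For fixed $M$,
Green's formula then gives
\begin{equation}\label{green}
\int_{\Omega_M}|\nabla u|^2dz=2\pi\big(F(\Lambda)-\log M\big)+o(1).
\end{equation}

\section{Canonical tight Gaussians and the Balian-Low theorem}\label{s:main}

Put $b_n=(\sqrt{n+1}-\sqrt n)^2$ and
\begin{equation}\label{defc}
c_0=\lim_{l\to\infty}\Big(1+2\sum_{n=1}^lb_n-\tfrac12\log l\Big)=0.9953\ldots .
\end{equation}

\begin{theorem}\label{th:main}
Let $\Lambda_j$ be lattices of densities $1+\eps_j>1$, where $\eps_j\to0$. Let
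$\tau_j$ be their shapes, $y_j=\Im\tau_j$, and let $h_j^0$ be the canonical tight
Gaussian for $\Lambda_j$.
\begin{enumerate}
\item[(i)] If $(y_j)$ is bounded, then, with $F$ as in~\eqref{defF},
\[
\smin(\Lambda_j)=F(\Lambda_j)+c_0+o(1)\qquad\text{and}\qquad
\sigma(h_j^0)=F(\Lambda_j)+c_0+o(1).
\]
\item[(ii)] If $(y_j)$ is bounded and $(h_j,\Lambda_j)$ are normalized tight frames
with $\sigma(h_j)-\smin(\Lambda_j)\to0$, then $\min_{|c|=1}\|h_j-ch_j^0\|\to0$.
\item[(iii)] If $y_j\to\infty$, then $\smin(\Lambda_j)-\frac12\log(1/\eps_j)\to\infty$.
\end{enumerate}
\end{theorem}

Thus $\sigma(h^0)$ and $\smin$ both tend to infinity while their difference tends
to zero. No arithmetic condition is placed on the densities.

The theorem yields a sharp inequality for all lattice Gabor frames. Let
$\Delta_t(g)$ and $\Delta_\nu(g)$ be the standard deviations of the probability
densities $|g|^2/\|g\|^2$ and $|\hat g|^2/\|g\|^2$. Heisenberg's inequality reads
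$4\pi\Delta_t\Delta_\nu\ge1$.

\begin{corollary}\label{co:bl}
As $\eps\to0$,
\begin{equation}\label{bl}
\inf\ \frac BA\cdot4\pi\,\Delta_t(g)\,\Delta_\nu(g)
=\tfrac12\log\frac1\eps+c_{\rm hex}+o(1),
\end{equation}
where the infimum is over all lattices $\Lambda$ of density $1+\eps$ and all frames
$(g,\Lambda)$ with bounds $A,B$, and
\[
c_{\rm hex}=c_0-\tfrac12\log\big(2\sqrt3\,\pi|\eta(e^{\pi i/3})|^4\big)\approx0.2466 .
\]
The canonical tight Gaussian on the hexagonal lattice attains the right-hand side.
If $\smin(\Lambda_j)$ attains it, then the shapes of the $\Lambda_j$ converge to the
hexagonal one. For rectangular lattices the same statements hold with the square
lattice and the constant $c_0-\frac12\log(4\pi\eta(i)^4)\approx0.2571$.
\end{corollary}

At the critical density, Nitzan and Olsen proved a quantitative Balian-Low theorem
for the tails of the window~\cite{NO13}. They also found the logarithmic order of
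the least spread of finite Gabor bases~\cite{NO19}. The canonical tight Gaussian at
this density was studied in~\cite{RZE97,Jan03}. The role of a single vortex in the
logarithmic divergence of the variance is known from the physics of Chern
bands~\cite{GTB23}. Vortices of the Zak transform are also the tool of the recent
preprint~\cite{Zak26} on a sharp Balian-Low theorem. Its text was not available to
us, so we claim no priority for the coefficient of the logarithm. The main content
of Theorem~\ref{th:main} is the constant term and the identification of the optimal
window and lattice.

Above the critical density, Borichev, Gr\"ochenig and Lyubarskii~\cite{BGL10} found
the order of the Gaussian frame bounds as $\eps\to0$. Hou and Zhao~\cite{HZ26}
proved the conjecture of Strohmer and Beaver that the hexagonal lattice minimizes
$B/A$ for the Gaussian. In these results the window is fixed, whereas here it
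ranges over all of $L^2(\R)$.

Our proof follows the division of Ginzburg-Landau energies into a core energy and a
renormalized energy, due to Bethuel, Brezis and H\'elein~\cite{BBH94}. For the
function $\eta$ as a renormalized energy see~\cite{SS12}. The argument uses
compactness and gives no rate for the term $o(1)$ in the lower bound. We do not
assert that $h^0$ is an exact minimizer at a fixed density.

\subsection{The problem for frames that are not tight}\label{ss:nontight}

The following proposition holds at every density. Its first part rests on an
extension of the minimality theorem of~\cite{JS02} to a convex set of competitors.
For related bounds for polar factors of matrices see~\cite{Li95}. The second part
uses one step of the Newton iteration of~\cite{JS02}. It shows that the lower bounds
of Theorem~\ref{th:main} apply to biorthogonal pulse design as well.

\begin{proposition}\label{pr:nontight}
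If $(g,\Lambda)$ is a frame with lower bound $A$, then $E(\SQI g)\le E(g)/A$. If
$(g,\Lambda)$ and $(\gamma,\Lambda)$ are dual frames, then
$\delta\sqrt{E(g)E(\gamma)}\ge\smin(\Lambda)$.
\end{proposition}

\begin{proof}
By scaling assume $A=1$. Put $h=\SQI g$ and $\Gamma=(S^{\frac12}-I)^{\frac12}$, so
that $g-h=\Gamma^2h$. Let $\mathcal K$ be the closed convex set of windows with
upper frame bound $1$. The operator $\Gamma$ commutes with the shifts in $\Lambda$.
Hence for $f\in\mathcal K$
\[
\|\Gamma f\|^2=\sum_\lambda|\ip{\Gamma f}{h_\lambda}|^2
=\sum_\lambda|\ip{f_{-\lambda}}{\Gamma h}|^2\le\|\Gamma h\|^2 .
\]
It follows that $\Re\ip{g-h}{f-h}=\Re\ip{\Gamma h}{\Gamma f}-\|\Gamma h\|^2\le0$.
So $h$ is the point of $\mathcal K$ nearest to $g$. The nearest point map is
$1$-Lipschitz. It commutes with all time-frequency shifts, since they preserve
$\mathcal K$. Therefore $\|h_z-h\|\le\|g_z-g\|$ for all $z\in\R^2$. Divide by $|z|$
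and let $z\to0$ along the two axes to get $E(h)\le E(g)$.

For dual frames put $\tilde g=\frac12(tg+t^{-1}\gamma)$ with $t>0$. Then
\[
\sum_\lambda|\ip f{\tilde g_\lambda}|^2\ge
\Re\sum_\lambda\ip f{\gamma_\lambda}\ip{g_\lambda}f=\|f\|^2 .
\]
By the first part,
$\smin(\Lambda)\le\delta E(\tilde g)\le
\frac\delta4\big(tE(g)^{\frac12}+t^{-1}E(\gamma)^{\frac12}\big)^2$.
Now minimize over $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:bl}]
Shifting $g$ and dilating the system preserves $A$, $B$, $\delta$,
$\Delta_t\Delta_\nu$ and the class of rectangular lattices. We can thus arrange that
$4\pi\Delta_t\Delta_\nu=\sigma(g)$. By Proposition~\ref{pr:nontight},
\[
\smin(\Lambda)\le\delta E(g)/A\le\sigma(g)B/A .
\]
Conversely $4\pi\Delta_t(h)\Delta_\nu(h)\le\sigma(h)$ for all $h$. Hence the
infimum in~\eqref{bl} equals $\inf_\Lambda\smin(\Lambda)$. By
Theorem~\ref{th:main}, nearly minimizing lattices have bounded $y$, and it remains to
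maximize $y|\eta(\tau)|^4$. The maximum is attained at the hexagonal shape
only~\cite{OPS88}. For rectangular shapes, the derivative of $\log(y\,\eta(iy)^4)$ is
$1/y-\pi/3+8\pi\sum_{n\ge1}n/(e^{2\pi ny}-1)$. It is strictly decreasing, and it
vanishes at $y=1$ by the symmetry $y\mapsto1/y$.
\end{proof}

\section{A minimality property of the unilateral shift}\label{s:shift}

As $\eps\to0$ the twisted commutators in Lemma~\ref{le:rep}(ii) become ordinary
commutators, and $V_h$ will converge to an isometry whose range has codimension
one. We show that the shift $e_n\mapsto e_{n+1}$ has the least energy among such
isometries. This plays the part that Mironescu's theorem on radial
symmetry~\cite{Mir96} plays in Ginzburg-Landau theory.

We use two classical inequalities. Mirsky's inequality~\cite{Mir60} states that
$\|X-Y\|_{HS}^2\ge\sum_n(s_n(X)-s_n(Y))^2$ for operators on a finite-dimensional
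domain, with singular values $s_n$ in increasing order. Fan's
principle~\cite{Fan49} states that the sum of a quadratic form over $j$ orthonormal
vectors is at least the sum of its $j$ lowest eigenvalues.

\begin{theorem}\label{th:shift}
Let $U$ be an isometry with $U\Dom\subset\Dom$ whose range is the orthogonal
complement of a unit vector $v\in\Dom$. Assume that $\ip{av}v=0$. Then, as
$l\to\infty$,
\[
\sum_{n<l}\big(\|[a,U]e_n\|^2+\|[a^*,U]e_n\|^2\big)
\ge\tfrac12\log l+c_0+(2\sqrt2-2)\|av\|^2+o(1).
\]
Equality holds for the shift.
\end{theorem}

\begin{proof}
Put $\nu=\|av\|^2$, so that $\|a^*v\|^2=\nu+1$. Splitting off the component along
$v$ gives
\begin{align*}
\|[a,U]e_n\|^2&=|\ip{Ue_n}{a^*v}|^2+\|(U^*aU-a)e_n\|^2,\\
\|[a^*,U]e_n\|^2&=|\ip{Ue_n}{av}|^2+\|(U^*a^*U-a^*)e_n\|^2 .
\end{align*}
Both $av$ and $a^*v$ are orthogonal to $v$. So the first terms on the right, summed
over $n<l$, contribute $2\nu+1+o(1)$.

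Restrict $U^*aU$ to the span of $e_0,\dots,e_{l-1}$. Let $s_0\le\dots\le s_{l-1}$ be
its singular values and $f_0,\dots,f_{l-1}$ its right singular vectors. Then
$s_n^2=\|aUf_n\|^2-|\ip{Uf_n}{a^*v}|^2$. Apply Fan's principle to $a^*a$ and the
orthonormal vectors $v,Uf_0,\dots,Uf_j$, and use Bessel's inequality. This yields
\[
\sum_{n=0}^js_n^2\ge\sum_{n=0}^{j+1}n-\nu-(\nu+1)=\sum_{n=1}^j(n+1)-2\nu .
\]
In other words, all partial sums of the numbers $x_0=s_0^2$ and
$x_n=s_n^2-(n+1)$, $n\ge1$, are at least $-2\nu$.

For $n\ge1$ the function $x\mapsto(\sqrt x-\sqrt n)^2$ is convex, and its derivative
at $n+1$ is $\gamma_n=1-\sqrt{n/(n+1)}$. Hence
$(s_n-\sqrt n)^2\ge b_n+\gamma_nx_n$. With $\gamma_0=\gamma_1$ we also have
$s_0^2\ge\gamma_0x_0$. The $\gamma_n$ are positive and nonincreasing. The
restriction of $a$ has singular values $\sqrt n$, $0\le n<l$. Mirsky's inequality and
summation by parts now give
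\[
\sum_{n<l}\|(U^*aU-a)e_n\|^2\ge\sum_{n=1}^{l-1}b_n+\sum_{n=0}^{l-1}\gamma_nx_n
\ge\sum_{n=1}^{l-1}b_n-2\gamma_1\nu .
\]

Next let $s_1'\le\dots\le s_l'$ be the singular values of the restriction of
$U^*a^*U$. Those of $a^*$ are $\sqrt n$, $1\le n\le l$. Fan's principle for $aa^*$
gives
\[
\sum_{n=1}^j(s_n')^2\ge\sum_{n=1}^{j+1}n-(\nu+1)-\nu=\sum_{n=1}^j(n+1)-2\nu,
\]
and as before
\[
\sum_{n<l}\|(U^*a^*U-a^*)e_n\|^2\ge\sum_{n=1}^lb_n-2\gamma_1\nu .
\]
Add the three contributions, and note that $2-4\gamma_1=2\sqrt2-2$. For the shift we
have $v=e_0$, $\|[a,U]e_n\|^2=b_n$ and $\|[a^*,U]e_n\|^2=b_{n+1}$, where $b_0=1$.
\end{proof}

\section{A lower bound for the spread of tight windows}\label{s:lower}

In this section $h\in\Dom$ is a normalized tight window, $V=V_h$, and $\eps\le1$.

\subsection{The problem on the torus}\label{ss:torus}

Define
\[
v_{mn}(z)=\ip{V^ze_n}{e_m},\qquad k(z)=v_{00}(z)=\ip{V\psi_z}{\psi_{\kappa z}} .
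\]
The smooth function $k$ takes the place of the Zak transform. For $z=z_1+iz_2$ let
$z^\perp=(-z_2,z_1)$ and
\begin{gather*}
D=(D_1,D_2)=\nabla+i\eps z^\perp,\\
\de=\tfrac12(D_1-iD_2)=\partial+\tfrac\eps2\bar z,\qquad
\db=\tfrac12(D_1+iD_2)=\bar\partial-\tfrac\eps2z .
\end{gather*}
Replacing $V$ by $V^\zeta$ replaces $k(z)$ by
$e^{i\eps\Im(\bar\zeta z)}k(\zeta+z)$, and this operation commutes with $D$. We use
it to move any given point to the origin. By Lemma~\ref{le:rep}(iii), it multiplies
$k$ by a unimodular constant when $\zeta\in L$. Hence expressions such as $|k|$ and
$\bar kDk$ are functions on $\T$, and we may integrate by parts on $\T$.

Expanding the coherent states at the origin, and then moving the origin, we find
\begin{equation}\label{deriv}
\de k=v_{01},\qquad\db k=\kappa v_{10},\qquad\db^2k=\sqrt2\,\delta\,v_{20}.
\end{equation}
In particular $|k|\le1$ and $|Dk|^2=2|v_{01}|^2+2\delta|v_{10}|^2\le6$.

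Since $\delta\|h\|^2=1$, parts (ii) and (iv) of Lemma~\ref{le:rep} give
\begin{equation}\label{sigrho}
\sigma(h)=\frac1\pi\int_\T\varrho\,dz,\qquad
\varrho(z)=\|aV^ze_0\|^2+\|a^*V^ze_0-\kappa V^ze_1\|^2 .
\end{equation}
We separate the components along $e_0$. Then
$\varrho=|v_{10}|^2+\delta|v_{01}|^2+r$, where
\begin{equation}\label{defr}
r=\sum_{m\ge2}m|v_{m0}|^2+\sum_{m\ge1}|\sqrt m\,v_{m-1,0}-\kappa v_{m1}|^2 .
\end{equation}
Consequently
\begin{equation}\label{rhoD}
\varrho\ge\frac1{2\delta}|Dk|^2+r .
\end{equation}
Put $K=1+\int_\T r\,dz$. The next lemma shows that $K$ controls a Ginzburg-Landau
potential. In the rest of this subsection all constants are absolute.

\begin{lemma}\label{le:GL}
We have $\int_\T\big(|Dk|^4+(1-|k|^2)^2\big)dz\le CK$.
\end{lemma}

\begin{proof}
The formal adjoint of $\de$ is $-\db$, and $[\de,\db]=-\eps$. Hence
$\|\de f\|_2\le\|\db f\|_2$ for $f=\db k$ and for $f=\de k$, with norms taken on $\T$.
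Furthermore $\db\de k=\de\db k+\eps k$, $\|\eps k\|_2^2\le\pi$ and
$|\db^2k|^2\le\delta^2r$. So all second derivatives satisfy $\|D^2k\|_2^2\le CK$.
Integration by parts gives
\[
\int_\T|Dk|^4=-\Re\int_\T\bar k\sum_{i=1}^2D_i(|Dk|^2D_ik)\le C\int_\T|Dk|^2|D^2k| .
\]
By the Cauchy-Schwarz inequality, $\int|Dk|^4\le CK$. Since $V$ is an isometry,
\[
1-|k|^2=\sum_{m\ge1}|v_{m0}|^2\le|Dk|^2+\min(1,r),
\]
and the lemma follows.
\end{proof}

Let $\Bad=\{z\in\T:|k(z)|\le\frac12\}$. Fix $\chi\in C^\infty[0,1]$ with
$\chi(t)=1/t$ for $t\ge\frac14$, and define
\[
J=\Im(\bar kDk),\qquad J'=\chi(|k|^2)J,\qquad w=|J'-J|,\qquad\mu=2\eps-\curl J'.
\]
Off $\Bad$ we have $J'=\nabla\arg k+\eps z^\perp$, so $\mu$ is supported in $\Bad$.
Since $\curl J=2\Im(\overline{D_1k}\,D_2k)+2\eps|k|^2$, we have $|\mu|\le C$. Also
$\int_\T\mu=2\pi$. If the boundary of a disc avoids $\Bad$, then the integral of
$\mu/2\pi$ over the disc is minus the winding number of $k$ along the boundary. We
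call this integer the {\em charge} of the disc.

We have $w\le C(1-|k|^2)|Dk|$. By H\"older's inequality and Lemma~\ref{le:GL} there
is a $c_1>0$ with
\begin{equation}\label{west}
c_1\int_\T w^{4/3}dz\le K .
\end{equation}
Put $\mathcal E=|Dk|^2+c_1w^{4/3}$. From~\eqref{sigrho}, \eqref{rhoD}
and~\eqref{west} we obtain
\begin{equation}\label{budget}
2\pi\delta\,\sigma(h)\ge\int_\T\mathcal E\,dz+K-2 .
\end{equation}

Suppose that $|\oint J'|\ge b-b'$ along a closed curve of length $\ell$, where $b>0$
and $b'\ge0$. Since $|J|\le|Dk|$, we have
\[
\ell\oint|Dk|^2\ge\Big(b-b'-\oint w\Big)_+^2\ge b^2-2bb'-2b\oint w .
\]
Young's inequality $2bw/\ell\le c_1w^{4/3}+Cb^4\ell^{-4}$ turns this into
\begin{equation}\label{curve}
\oint\mathcal E\ge\frac{b^2-2bb'}\ell-\frac{Cb^4}{\ell^3}.
\end{equation}
For the boundary of a disc of radius $t\le\ell_0/8$ and nonzero charge, we may take
$b=2\pi$ and $b'=2\pi\eps t^2$. Then
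\begin{equation}\label{circle}
\oint\mathcal E\ge\Phi(t)=\frac{2\pi}t-4\pi\eps t-\frac C{t^3}.
\end{equation}
Fix an absolute constant $t_0\ge2$ such that $\Phi$ decreases on $[t_0,\infty)$.

The following is a simple form of the ball construction of Jerrard~\cite{Jer99} and
Sandier~\cite{San98}.

\begin{lemma}\label{le:balls}
Let $\Bad$ be covered by the interiors of finitely many closed discs of radii at
least $t_0$, with sum of radii $s_0\le\ell_0/8$ and union $\mathcal O_0$. Then
$\mathcal O_0$ lies in a union $\mathcal O_1$ of disjoint closed discs with sum of
radii $\ell_0/8$, such that
\[
\int_{\mathcal O_1\setminus\mathcal O_0}\mathcal E\,dz\ge2\pi\log(\ell_0/s_0)-C .
\]
\end{lemma}

\begin{proof}
Whenever two discs meet, replace them by a disc that contains both and whose radius
is the sum of their radii. When the discs are disjoint their charges add up to $1$,
so one of them has nonzero charge. Enlarge that disc concentrically until it meets
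another one, merge, and repeat. Stop when the sum $s$ of the radii is $\ell_0/8$.
There are finitely many steps, since each merger lowers the number of discs.

The growing disc has radius $t\in[t_0,s]$, so the integral of $\mathcal E$ along its
boundary is at least $\Phi(t)\ge\Phi(s)$. The annuli swept out do not overlap each
other or $\mathcal O_0$. They therefore carry at least
$\int_{s_0}^{\ell_0/8}\Phi(s)\,ds$. As $\eps\ell_0^2=\pi/y\le C$, the lemma follows.
\end{proof}

\subsection{Reduction to a single vortex}\label{ss:single}

From now on we consider a sequence of lattices and normalized tight windows with
\begin{equation}\label{hyp}
\eps\to0,\qquad\sigma(h)\le\tfrac12\log\frac1\eps+C .
\end{equation}
We suppress the index of the sequence. Constants may depend on the sequence, and
$o(1)$ refers to the limit along it.

\begin{lemma}\label{le:apriori}
Under~\eqref{hyp}, the numbers $y$ and $K$ are bounded.
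\end{lemma}

\begin{proof}
By the Wexler-Raz relations~\cite{Gro01}, $h$ is orthogonal to its nontrivial shifts
along the adjoint lattice $\kappa\Z^2$. One of these is $W(\zeta)h$ with
$|\zeta|^2=\pi\delta/y$. Hence
\[
2\|h\|^2=\|W(\zeta)h-h\|^2\le\|(\zeta a^*-\bar\zeta a)h\|^2\le2|\zeta|^2E(h),
\]
that is, $y\le\pi\delta\sigma(h)$. Also $K\le1+\pi\sigma(h)$. So $y$ and $K$ are
$O(\log(1/\eps))$, and $\ell_0/K\to\infty$.

Choose a maximal $1$-separated subset of $\Bad$. We have $|k|\le\frac34$ within
distance $\frac1{12}$ of each of its points. By Lemma~\ref{le:GL} it has at most $CK$
points. Apply Lemma~\ref{le:balls} to the discs of radius $t_0$ about them. This
gives
\begin{equation}\label{in}
\int_{\mathcal O_1}\mathcal E\ge\pi\log\frac1\eps-\pi\log y-2\pi\log K-C .
\end{equation}

The torus is foliated by parallel closed geodesics of length $\ell_0$, indexed by a
height $s\in[0,\ell_0y)$. Those that meet $\mathcal O_1$ have heights in a set of
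measure at most $\ell_0/4$. The strip between any two of the others contains only
whole discs of $\mathcal O_1$. By Stokes' theorem these geodesics, suitably
oriented, satisfy
\[
\oint J'\equiv{\rm const}+2\eps\ell_0s\pmod{2\pi}.
\]
The right-hand side runs through one full period, because $2\eps\ell_0^2y=2\pi$. So
the geodesics that avoid $\mathcal O_1$ and have $|\oint J'|\ge\pi/2$ occupy heights
of measure at least $\ell_0(y/2-1/4)\ge\ell_0y/5$. Here we used $y\ge\sqrt3/2$.
By~\eqref{curve}, each of them has $\oint\mathcal E\ge2/\ell_0$ once $\ell_0$ is
large. Therefore $\int_{\T\setminus\mathcal O_1}\mathcal E\ge y/3$.

Insert this and~\eqref{in} in~\eqref{budget}, and use~\eqref{hyp}. We get
\[
y/3-\pi\log y+K-2\pi\log K\le C,
\]
which proves the lemma.
\end{proof}

The separated set used in this proof now has boundedly many points. After passing
to a subsequence, the distance between any two of them is bounded or tends to
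infinity. Hence there are fixed numbers $p$ and $t_1\ge t_0$, and points
$\zeta_1,\dots,\zeta_p\in\T$ with mutual distances tending to infinity, such that the
open discs of radius $t_1$ about the $\zeta_i$ cover $\Bad$. The charges of these
discs are bounded, and we may take them to be constant. Their sum is $1$.

Suppose that two of the charges are nonzero, and fix $M>t_1$. Use~\eqref{circle} on
the two corresponding annuli with radii $t_1$ and $M$. Then apply
Lemma~\ref{le:balls} to the $p$ discs of radius $M$. For small $\eps$ this gives
\[
\int_\T\mathcal E\ge4\pi\log\frac M{t_1}+2\pi\log\frac{\ell_0}{pM}-C
\ge\pi\log\frac1\eps+2\pi\log M-C,
\]
with $C$ independent of $M$. For large $M$ this contradicts~\eqref{budget}
and~\eqref{hyp}. Thus one disc has charge $1$ and all others have charge $0$. We
move the centre of the charged disc to the origin.

\subsection{The problem near the vortex}\label{ss:core}

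Pass to a subsequence along which $V$ converges weakly to a contraction $U$. Then
$v_{mn}(z)$ converges for each $z$ to $u_{mn}(z)=\ip{W(z)^*UW(z)e_n}{e_m}$. Since
$Dk$ is bounded, $k\to u_{00}$ uniformly on compact sets. Define $r_U$
by~\eqref{defr}, with $u_{mn}$ in place of $v_{mn}$ and with $\kappa=1$. Fatou's
lemma and Lemmas~\ref{le:GL} and~\ref{le:apriori} give
\begin{equation}\label{fatou}
\int_\C r_U\,dz<\infty,\qquad\int_\C(1-|u_{00}|^2)^2dz<\infty .
\end{equation}

\begin{lemma}\label{le:limit}
The operator $U$ is an isometry. Both $U$ and $U^*$ preserve $\Dom$, and $[a,U]$ and
$[a^*,U]$ are bounded. The range of $U$ is the orthogonal complement of a unit
vector $v\in\Dom$.
\end{lemma}

\begin{proof}
For a.e.~$z$ we have $\liminf r(z)<\infty$. Along a subsequence depending on $z$,
the sums $\sum_mm|v_{m0}(z)|^2$ are then bounded, so the unit vectors $V^ze_0$
converge in norm. Thus $\|U\psi_z\|=1$ for a.e.~$z$. The positive operator $I-U^*U$
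annihilates these $\psi_z$, and hence $U^*U=I$.

When $r_U(z)<\infty$ we have $U\psi_z\in\Dom$ and
\[
[a,U]\psi_z=u_{10}(z)\psi_z+\xi^-(z),\qquad[a^*,U]\psi_z=-u_{01}(z)\psi_z+\xi^+(z),
\]
where $\|\xi^-\|^2+\|\xi^+\|^2=r_U$. Hence
$Xf=\frac1\pi\int\ip f{\psi_z}[a,U]\psi_z\,dz$ is the sum of $\Op(u_{10})$ and a
Hilbert-Schmidt operator, and so it is bounded. For $f,f'\in\Sch$, expansion of $f$
in coherent states gives $\ip{Xf}{f'}=\ip{Uf}{a^*f'}-\ip{Uaf}{f'}$. Since $\Sch$ is a
core, this identity holds for $f,f'\in\Dom$. It shows that $U$ and $U^*$ preserve
$\Dom$ and that $[a,U]=X$. The same argument applies to $[a^*,U]$.

The function $u_{00}$ is Lipschitz, so~\eqref{fatou} implies $|u_{00}|\to1$ at
infinity. Both $|u_{10}|^2$ and $|u_{01}|^2$ are at most $1-|u_{00}|^2$. Hence
$u_{10}$, $u_{01}$ and $\nabla u_{00}$ tend to zero. Write
\[
U\psi_z=u_{00}(z)\psi_z+u_{10}(z)W(z)e_1+\xi(z),\qquad\|\xi(z)\|^2\le r_U(z),
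\]
and insert this in $Uf=\frac1\pi\int\ip f{\psi_z}U\psi_z\,dz$. The third term gives a
Hilbert-Schmidt operator. The second gives a compact operator: its part over a large
disc is Hilbert-Schmidt, and the norm of the remainder is at most the supremum of
$|u_{10}|$ outside the disc. So $U-\Op(u_{00})$ is compact.

On each fixed circle $|z|=M>t_1$ we eventually have $|k|\ge\frac12$, and $k$ has
winding number $-1$. The same holds for $u_{00}$. By Proposition~\ref{pr:index}, $U$
has index $-1$. Thus $I-UU^*$ is the projection onto a unit vector $v$. This
projection preserves the dense space $\Dom$, so $v\in\Dom$.
\end{proof}

Let $\zeta=\ip{av}v$. Replacing $V$ by $V^\zeta$ replaces $U$ by
$W(\zeta)^*UW(\zeta)$ and $v$ by $W(\zeta)^*v$. It moves the origin by a fixed
amount. After enlarging $t_1$ we may therefore assume that $\ip{av}v=0$. Now Fatou's
lemma, formula~\eqref{poisson} and Theorem~\ref{th:shift} give
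\begin{equation}\label{inner}
\begin{split}
\liminf\frac1\pi\int_{|z|<M}\varrho\,dz
&\ge\frac1\pi\int_{|z|<M}\big(\|[a,U]\psi_z\|^2+\|[a^*,U]\psi_z\|^2\big)dz\\
&\ge\log M+c_0-\theta(M).
\end{split}
\end{equation}
Here and below, $\theta(M)$ denotes a quantity that does not depend on $\eps$ and
tends to zero as $M\to\infty$.

\subsection{The problem away from the vortex}\label{ss:outer}

Fix $M>t_1$ and let $Y=(\partial_2u,-\partial_1u)$. As $|k|\le1$,
\begin{equation}\label{square}
|Dk|^2\ge|Dk-ikY|^2+2J\cdot Y-|\nabla u|^2 .
\end{equation}
Since $\curl(uJ')=u\curl J'-J'\cdot Y$, Stokes' theorem gives
\[
\int_{\Omega_M}J'\cdot Y=2\eps\int_{\Omega_M}u-\int_{\Omega_M}u\mu+\oint_{|z|=M}uJ',
\]
where the circle is positively oriented. The first term is $2\pi F(\Lambda)+o(1)$.
The second is $o(1)$: on each of the uncharged discs $\mu$ is bounded and has
integral zero, while the oscillation of $u$ tends to zero by~\eqref{qest}. The third
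is $-2\pi\log M+o(1)$, because $J'$ is bounded, $u=\log M+o(1)$ on the circle, and
the enclosed charge is $1$. Furthermore, by~\eqref{west} and~\eqref{qest},
\[
\Big|\int_{\Omega_M}(J-J')\cdot Y\Big|\le\|w\|_{4/3}\|\nabla u\|_{L^4(\Omega_M)}
\le CM^{-\frac12}.
\]
Together with~\eqref{square} and~\eqref{green} this shows that
\[
\int_{\Omega_M}|Dk|^2\ge\int_{\Omega_M}|Dk-ikY|^2
+2\pi\big(F(\Lambda)-\log M\big)-CM^{-\frac12}-o(1).
\]
Divide by $2\pi\delta$, use~\eqref{rhoD}, and add~\eqref{inner}. Since
$\eps F(\Lambda)\to0$, we arrive at the following result.

\begin{proposition}\label{pr:lower}
Every sequence satisfying~\eqref{hyp} has a subsequence along which, for a suitable
choice of origin on each torus and for every large fixed $M$,
\[
\sigma(h)\ge F(\Lambda)+c_0+\frac1{4\pi}\int_{\Omega_M}|Dk-ikY|^2dz-\theta(M)-o(1).
\]
\end{proposition}

\section{The spread of the canonical tight Gaussian}\label{s:gauss}

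\begin{proposition}\label{pr:upper}
If $\eps\to0$ and $y$ stays bounded, then $\sigma(h^0)=F(\Lambda)+c_0+o(1)$.
\end{proposition}

We first derive a formula for $\sigma(h^0)$ that is valid at every density. It
involves a Toeplitz operator whose symbol is the squared modulus of a theta
function. This operator, and its factorization, also appear in the study of Gaussian
frame bounds by Hou and Zhao~\cite[Section~2]{HZ26}.

\subsection{An exact formula}\label{ss:exact}

Let $T=V_g$, where $g$ is a positive multiple of $e_0$, and put
$k_T(z)=\ip{T\psi_z}{\psi_{\kappa z}}$. Since $ag=0$, Lemma~\ref{le:rep}(ii) gives
$a^*T=\kappa Ta^*$. Hence $T^*\psi_{\kappa z}$ is annihilated by $a-z$, and
\begin{equation}\label{eigen}
T^*\psi_{\kappa z}=\overline{k_T(z)}\,\psi_z .
\end{equation}
Expanding $Tf$ in the states $\psi_{\kappa z}$, we find
$T^*T=\Op(\delta|k_T|^2)$.

By~\eqref{eigen} we have $k_T(z)=e^{|z|^2/2}\ip{Te_0}{\psi_{\kappa z}}$. This is
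$e^{-\eps|z|^2/2}$ times a nonzero entire function of $\bar z$, and its modulus is
$L$-periodic. The integral of $\Delta\log|k_T|$ over $\T$ vanishes, so $k_T$ has
exactly one zero on $\T$, and it is simple. We move it to the origin. Then
$\log|k_T|-u$ is constant. Scaling $g$ does not change $h^0$, so we may assume that
$\delta|k_T|^2=e^{2u}=q$.

Let $V=T(T^*T)^{-\frac12}$, which represents $h^0$ by Lemma~\ref{le:rep}(i), and put
$G_z=\Op(q(z+\cdot))$. By~\eqref{toep1} and~\eqref{eigen},
$(V^z)^*e_0=\overline{k_T(z)}\,G_z^{-\frac12}e_0$. We have $h^0\in\Dom$ by
Proposition~\ref{pr:nontight}. Parts (ii) and (iv) of Lemma~\ref{le:rep} give
$\|ah^0\|^2=\frac\delta\pi\int_\T\|a(V^z)^*e_0\|^2dz$. From~\eqref{Ea} we conclude
that
\begin{equation}\label{exact}
\sigma(h^0)=1+\frac{2\delta}\pi\int_\T q(z)\,\|aG_z^{-\frac12}e_0\|^2dz .
\end{equation}

\subsection{Asymptotic evaluation}\label{ss:asym}

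\begin{proof}[Proof of Proposition~\ref{pr:upper}]
The sub-mean value inequality gives
\[
|\ip f{\psi_z}|^2\le C\int_{|w-z|<1}|\ip f{\psi_w}|^2dw .
\]
For small $\eps$ and $s\le1$, the integral of $|\ip f{\psi_z}|^2$ over $\{d<s\}$ is
therefore at most $Cs^2\|f\|^2$. Choosing $s$ small and using~\eqref{qest}, we see
that $G_z\ge cI$ with $c>0$ independent of $\eps$ and $z$.

Write $G=G_z$, $G'=[a,G]=\Op(\bar\partial q(z+\cdot))$ and $R=(G+t)^{-1}$ for $t>0$.
Since $G^{-\frac12}=\frac1\pi\int_0^\infty t^{-\frac12}R\,dt$, $[a,R]=-RG'R$ and
$ae_0=0$, we have
\begin{equation}\label{resolv}
aG^{-\frac12}e_0=-\frac1\pi\int_0^\infty t^{-\frac12}RG'Re_0\,dt .
\end{equation}
From $|\bar\partial q|^2\le Cq$ and~\eqref{toep2} we get
$\|G'f\|^2\le C\ip{Gf}f$. Hence
\begin{equation}\label{Rest}
\|R\|\le C(1+t)^{-1},\qquad\|RG'R\|\le C(1+t)^{-\frac32}.
\end{equation}

{\em Points far from the vortex.} Let $d=d(z)\ge1$, $\rho=(q(z)+t)^{-1}$ and
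$H=-\rho\,(G-q(z))$. Iterating $R=\rho+RH$ gives
\begin{equation}\label{neumann}
R=\rho(I+H+H^2+H^3)+RH^4 .
\end{equation}
We use the norms $\|f\|_{(m)}^2=\frac1\pi\int(1+|w|)^{2m}|\ip f{\psi_w}|^2dw$. As
$|\ip{\psi_w}{\psi_{w'}}|=e^{-|w-w'|^2/2}$, a symbol bound $|p(w)|\le(1+|w|)^2$
implies $\|\Op(p)f\|_{(m)}\le C_m\|f\|_{(m+2)}$. So~\eqref{qest} and Taylor's formula
yield
\[
\|Hf\|_{(m)}\le C_md^{-1}\|f\|_{(m+2)},\qquad
\|(G'-\bar\partial q(z))f\|_{(m)}\le C_m\|f\|_{(m+2)} .
\]
Since $\bar\partial q(z)=O(d)$, the vector $f=G'(I+H+H^2+H^3)e_0$ equals
$\bar\partial q(z)e_0+O(1)$ in each of these norms. Applying~\eqref{neumann} twice
and using~\eqref{Rest}, we obtain in $L^2$
\[
RG'Re_0=\rho Rf+RG'RH^4e_0
=\rho^2\big(\bar\partial q(z)e_0+O(1)\big)+O\big(d^{-3}(1+t)^{-1}\big).
\]
Now $\frac1\pi\int_0^\infty t^{-\frac12}\rho^2dt=\frac12q^{-\frac32}$. Thus
$aG^{-\frac12}e_0=-\frac12q^{-\frac32}\,\bar\partial q\,e_0+O(d^{-3})$. As
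$|\bar\partial q|/q=|\nabla u|$, it follows that
\[
q\,\|aG_z^{-\frac12}e_0\|^2=\tfrac14|\nabla u|^2+O(d^{-3}).
\]
For fixed $M\ge1$, formula~\eqref{green} gives
\begin{equation}\label{upout}
\frac2\pi\int_{\Omega_M}q\,\|aG_z^{-\frac12}e_0\|^2dz
=F(\Lambda)-\log M+O(1/M)+o(1).
\end{equation}

{\em Points near the vortex.} Fix $z$, and let $G_0,G_0',R_0$ be the operators
obtained when $q(w)$ is replaced by $|w|^2$. Thus $G_0=W(z)^*aa^*W(z)$, and all three
operators preserve $\Sch$. By~\eqref{toep2}, \eqref{qest} and dominated convergence,
$Gf\to G_0f$ and $G'f\to G_0'f$ for $f\in\Sch$. Hence
$Rf-R_0f=R(G_0-G)R_0f\to0$ for $f\in\Sch$, and by~\eqref{Rest}
\[
RG'Re_0=RG'R_0e_0+RG'R(G_0-G)R_0e_0\longrightarrow R_0G_0'R_0e_0 .
\]
By~\eqref{resolv} and~\eqref{Rest}, the integrand in~\eqref{exact} therefore
converges boundedly on $|z|<M$ to
\[
|z|^2\|aG_0^{-\frac12}e_0\|^2=\|X\psi_z\|^2,\qquad X=[a,(aa^*)^{-\frac12}]\,a .
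\]
We have $Xe_0=Xe_1=0$ and $Xe_n=-(\sqrt n-\sqrt{n-1})\,e_{n-2}$ for $n\ge2$.
By~\eqref{poisson} and~\eqref{defc},
\begin{equation}\label{upin}
1+\frac2\pi\int_{|z|<M}q\,\|aG_z^{-\frac12}e_0\|^2dz=\log M+c_0+\theta(M)+o(1).
\end{equation}

Add~\eqref{upout} and~\eqref{upin}. The factor $\delta$ in~\eqref{exact} changes the
sum by $O(\eps\log(1/\eps))$. Letting first $\eps\to0$ and then $M\to\infty$ proves
the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{ss:end}

If (iii) failed, a subsequence with $y\to\infty$ would carry windows
satisfying~\eqref{hyp}. This contradicts Lemma~\ref{le:apriori}.

Let $(y_j)$ be bounded. By Proposition~\ref{pr:upper}, windows $h_j$ with
$\sigma(h_j)-\smin(\Lambda_j)\to0$ satisfy~\eqref{hyp}. Proposition~\ref{pr:lower}
applies to every subsequence, so $\liminf(\sigma(h_j)-F(\Lambda_j))\ge c_0$. Together
with Proposition~\ref{pr:upper} this proves (i).

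For (ii) it suffices to find, in every subsequence, a further subsequence along
which the conclusion holds. Let $k$ and $k^0$ be the functions associated with $h$
and $h^0$, now without any change of origin. Let $\zeta$ and $\zeta^0$ be the points
that Proposition~\ref{pr:lower} selects for these two sequences. By (i), the
integral in that proposition tends to zero for both sequences when first $\eps\to0$
and then $M\to\infty$.

By Lemma~\ref{le:rep}(iii) the function
$f_\eps(z)=k(\beta z)\overline{k^0(\beta z)}$ is periodic with respect to $L/\beta$.
Pass to a subsequence such that $L/\beta\to L_\infty$, $\zeta/\beta\to p$ and
$\zeta^0/\beta\to p^0$. Let $u_\infty$ be the Green function of $L_\infty$, and put
$\phi=u_\infty(\cdot-p)-u_\infty(\cdot-p^0)$. We have
$\nabla(k\overline{k^0})=\overline{k^0}Dk+k\overline{Dk^0}$, and the Dirichlet
integral is invariant under dilations. Therefore
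\[
\nabla f_\eps-if_\eps\,(\partial_2\phi,-\partial_1\phi)\longrightarrow0
\]
locally in $L^2$ off the set $\{p,p^0\}+L_\infty$. Since $|f_\eps|\le1$, Rellich's
theorem gives a subsequence that converges in $L^2_{\rm loc}(\C)$ to an
$L_\infty$-periodic function $f$. Off that set it satisfies
$\nabla f=if(\partial_2\phi,-\partial_1\phi)$. By Lemmas~\ref{le:GL}
and~\ref{le:apriori}, the means of $1-|k|^2$ and $1-|k^0|^2$ over $\T$ tend to zero.
So $|f|=1$.

The equation for $f$ says that $\bar fe^\phi$ satisfies the Cauchy-Riemann
equations. It is thus an elliptic function with at most one simple pole in a period
cell, and hence it is constant. It follows that $\phi=0$ and that $f$ is a constant
$c$ of modulus one. So the mean of $|k-ck^0|^2$ over $\T$ tends to zero. Finally,
$\|V_h\psi_z-k(z)\psi_{\kappa z}\|^2=1-|k(z)|^2$, and likewise for $h^0$.
Lemma~\ref{le:rep}(iv) now gives
\[
\delta\|h-\bar ch^0\|^2=\frac\eps\pi\int_\T\|V_h\psi_z-cV_{h^0}\psi_z\|^2dz
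\longrightarrow0 .
\]
This proves (ii). \qed

\end{document}
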